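\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumerate,hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ap}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem_no_number}{Theorem}

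\begin{document}

\title[Convergence of positive semigroups]{A characterisation of convergence for positive semigroups on arbitrary Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the bounded positive semigroups on an arbitrary Banach lattice that converge to an AM-compact operator, both for strong convergence and for uniform convergence on order intervals. Neither a fixed point nor any time regularity is assumed.

As a consequence, the convergence theorems of Gerlach and Gl\"uck extend, with a weaker domination hypothesis, to lattices whose norm is not order continuous. In particular, on every Banach lattice, a bounded irreducible positive one-parameter semigroup converges strongly if it has a non-zero fixed vector and dominates a non-zero positive AM-compact operator.
\end{abstract}

\maketitle

\section{Introduction}

A bounded semigroup of positive operators can fail to converge because its orbits oscillate or because they escape to infinity. It has long been known that a small amount of smoothing rules out oscillation in continuous time, and that a strictly positive fixed vector rules out escape. In this article we replace these sufficient conditions by conditions that are also necessary.

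\subsection*{Semigroups that dominate AM-compact operators}
An operator on a Banach lattice is \emph{AM-compact} if the image of each order interval is relatively compact. Compact operators are examples, and so are positive integral operators on $L^p$ for $1\le p<\infty$. Extending work of Greiner \cite{Gr}, Pich\'or and Rudnicki \cite{PR} and Gerlach \cite{Ge}, Gerlach and Gl\"uck proved the following \cite[Thms~3.5 and~3.9]{GG}.

\begin{theorem_no_number}
Let $S$ be a commutative semigroup generating a divisible group, and let $\cT=(T_t)_{t\in S}$ be a bounded positive representation on a Banach lattice $E$ with a quasi-interior fixed point. Then $\cT$ converges strongly if some $T_s$ is AM-compact. It also converges strongly if $E$ has order continuous norm and the following hold:
\begin{enumerate}[\upshape (a)]
\item Every $x\ge0$ with $T_tx\ge x$ for all $t$ is fixed.
\item For each fixed $x>0$ there are $s\in S$ and an AM-compact $0\le K\le T_s$ with $Kx>0$.
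\end{enumerate}
\end{theorem_no_number}

Gl\"uck and Haase \cite{GH} admit more semigroups $S$, and they replace the fixed point by a quasi-interior point $y$ such that $\cT$ is bounded on the principal ideal $E_y$. Their abstract theorem \cite[Thm~4.3]{GH} holds on all Banach lattices, but it assumes that suitable $T_s$ are arbitrarily close to compact operators from $E_y$ to $E$. The convergence theorems that start from mere domination still require an order continuous norm, even for irreducible semigroups; see \cite[Thm~7.5]{GH} and \cite[Thm~3.8]{AG}. On AM-spaces, \cite[Thm~6.2]{GG} obtains only the absence of non-trivial unimodular eigenvalues.

\subsection*{Contributions of this article}
We prove three kinds of results.

(1) \emph{Order continuity and assumption {\upshape(a)} are removed.} For this, (b) has to be stated for fixed functionals instead of fixed vectors: for each fixed functional $\phi>0$ there is an AM-compact $0\le K\le T_s$ with $K'\phi\neq0$. Together with a quasi-interior point $y$ satisfying $T_ty\le y$, this gives convergence on every Banach lattice (Corollary~\ref{cor:subfixed}). Both parts of the theorem above are special cases. For irreducible semigroups, order continuity can simply be deleted (Corollary~\ref{cor:irreducible}).

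(2) \emph{The conditions become necessary and sufficient.} We replace the quasi-interior point by almost order boundedness of the orbits at infinity, and the inequality $K\le T_s$ by an approximate one. If the approximation is uniform on order intervals, these two conditions characterise uniform convergence on order intervals to an AM-compact operator (Theorem~\ref{thm:uniform}). If it is only pointwise, they characterise, together with mean ergodicity, strong convergence to an AM-compact operator (Theorem~\ref{thm:strong}). For order continuous norms, mean ergodicity is automatic.

(3) \emph{The results are sharp.} Our algebraic assumption on $S$ is the weakest possible, and none of the three conditions in Theorem~\ref{thm:strong} can be omitted. The second part of the theorem above becomes false if order continuity is deleted and (a), (b) are kept (Example~\ref{ex:primal}).

The proof in \cite{GG} splits off the AM-compact part of $T_t$ by a band projection and uses that decreasing positive nets converge. Neither tool is available on a general Banach lattice. We use a duality argument instead, which turns a failure of convergence into a fixed functional that is not seen by any dominated operator.

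\subsection*{How the article is organised}
Section~\ref{sec:minorants} introduces our conditions and proves the duality theorem. Section~\ref{sec:convergence} contains the two characterisations. Consequences are drawn in Section~\ref{sec:consequences}, and Section~\ref{sec:examples} gives counterexamples.

\subsection*{Related results and further literature}
On $L^1$, a bounded positive mean ergodic $C_0$-semigroup that contains a kernel operator converges strongly \cite[Thm~2.1]{GGK}. Misajleski, \v{S}krekovski and Velinov \cite{MSV} recently showed that this fails on $L^p$ for $1<p<\infty$. Corollary~\ref{cor:contains} gives the exact condition on every Banach lattice.

Approximate domination goes back to the lower bounds of Lasota and Yorke \cite{LY}; see \cite{Em,GG2,GW} for later developments, and \cite{Em} for orbits that are attracted by order intervals. The conclusion of Proposition~\ref{prop:compact} is a form of the relative quasi-compactness of \cite{GH}. In Lemma~\ref{lem:L1} we combine a contraction estimate of Doeblin and Lasota--Yorke type with an idea from \cite{GG}: on the reversible part of the semigroup, $S$ permutes finitely many atoms.

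\subsection*{Preliminaries}
Banach lattices are real, and $B$ is the closed unit ball. Throughout, $(S,+)$ is a commutative semigroup, and $\cT=(T_t)_{t\in S}$ is a bounded representation of $S$ by positive operators on a Banach lattice $E$. Limits over $S$ refer to the filter base of the tails $t_0+S$. A \emph{fixed functional} is a $\phi\in E'$ with $T_t'\phi=\phi$ for all $t$. We write $\phi>0$ for $0\ne\phi\ge0$. The representation is \emph{irreducible} if it has no closed invariant ideals other than $\{0\}$ and $E$.

The formula $\max\{\norm x,\sup_t\norm{T_t\abs x}\}$ defines an equivalent lattice norm for which every $T_t$ is a contraction. Our convergence results are unaffected by this change, so \emph{in their proofs we assume that $\cT$ is contractive}.

We say that $S$ \emph{has no finite quotient group} if every homomorphism from $S$ to a finite group is trivial. This holds if for all $s\in S$ and $n\in\N$ there are $t_1,t_2\in S$ with $s+nt_1=nt_2$: take for $n$ the order of the image. So it holds for $(0,\infty)^d$, for every semigroup generating a divisible group, and for the essentially divisible semigroups of \cite{GH}.

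We fix a translation invariant mean $m$ on the bounded functions on $S$ \cite{Day}. It satisfies $\liminf f\le m(f)\le\limsup f$. Put
\[
\ap{M\psi}{x}\coloneqq m\big(t\mapsto\ap{\psi}{T_tx}\big)\qquad(\psi\in E',\ x\in E).
\]
Then $M$ is a positive contractive projection of $E'$ onto the fixed functionals.

We call $\cT$ \emph{mean ergodic} if the closed convex hull of each orbit $\{T_tx:t\in S\}$ contains a fixed vector $Qx$. For bounded $C_0$-semigroups this is the usual notion. In this case $\ap\psi{Qx}=\ap{M\psi}{Qx}=\ap{M\psi}x$. So $Q$ is a positive contractive projection onto the fixed space, with $Q'=M$ and $QT_t=Q$.

Besides elementary Banach lattice theory \cite{MN,Sch}, we use three known facts.
\begin{enumerate}[\upshape (F1)]
\item The range of a positive contractive projection is a Banach lattice for the inherited order and norm \cite[Prop.~III.11.5]{Sch}.
\item A Banach lattice $F$ has compact order intervals if and only if it is atomic with order continuous norm \cite[Thm~6.1]{Wn}. Each atom $a$ then has a coordinate functional $a^*\ge0$, with $\ap{a^*}a=1$ and $\ap{a^*}va\le v$ for $v\in F_+$. These functionals separate the points of $F$.
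\item (Jacobs--de Leeuw--Glicksberg, \cite[Ch.~16]{EFHN}.) If a commutative operator semigroup has relatively weakly compact orbits, then its closure $\cS$ in the weak operator topology is commutative and contains a projection $P$ such that $\cS$ restricts to a group of invertible operators on the range of $P$.
\end{enumerate}

\section{Minorants and Fixed Functionals}\label{sec:minorants}

Our first condition excludes the escape of orbits.

\begin{definition}
The representation $\cT$ is \emph{asymptotically order bounded} if for all $x\in E_+$ and $\eps>0$ there is $u\in E_+$ with $\limsup_t\norm{(T_tx-u)^+}<\eps$.
\end{definition}

This holds if $\cT$ converges strongly, or if $E$ has an order unit. It also holds if there is a quasi-interior point $y$ with $T_ty\le y$ for all $t$, since $\norm{(T_tx-ny)^+}\le\norm{(x-ny)^+}\to0$ as $n\to\infty$. The second condition concerns smoothing.

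\begin{definition}
A positive AM-compact operator $K$ on $E$ is a \emph{minorant} of $\cT$ if
\[
\inf_{s\in S}\ \sup_{x\in D}\norm{(Kx-T_sx)^+}=0
\]
for each finite set $D\subseteq E_+$. It is a \emph{uniform minorant} if this holds for each order interval $D=[0,u]$. We say that $K$ \emph{detects} a fixed functional $\phi>0$ if there is $x\in E$ for which $\ap\phi{KT_tx}$ does not converge to $0$.
\end{definition}

Every AM-compact operator with $0\le K\le T_s$ for some $s$ is a uniform minorant, and every uniform minorant is a minorant. The definition immediately gives, for each minorant $K$,
\begin{equation}\label{eq:basic}
K'\phi\le\phi\quad\text{and}\quad Kv\le v
\end{equation}
whenever $\phi\in E'_+$ and $v\in E_+$ are fixed.

\begin{lemma}\label{lem:detect}
Let $\cT$ be asymptotically order bounded. If a minorant $K$ detects a fixed functional $\phi>0$, then $MK'\phi\ne0$.
\end{lemma}
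\begin{proof}
Put $\eta=K'\phi$. There is $x\ge0$ with $c\coloneqq\limsup_t\ap\eta{T_tx}>0$. Choose $u\ge0$ with $\norm\eta\limsup_t\norm{(T_tx-u)^+}\le c/2$. For every $r\in S$,
\[
c=\limsup_t\ap\eta{T_rT_tx}\le\ap\eta{T_ru}+c/2 .
\]
Hence $\ap{M\eta}u\ge c/2$.
\end{proof}

\begin{lemma}\label{lem:ergodic}
Suppose that for all $x\in E_+$ and $\eps>0$ there is a weakly compact convex set $W$ such that $W+\eps B$ contains a tail of the orbit of $x$. Then $\cT$ is mean ergodic. This applies if $\cT$ is asymptotically order bounded and $E$ has order continuous norm.
\end{lemma}
\begin{proof}
For $x\ge0$, the element $M'x$ of $E''$ lies in the weak$^*$ closed convex hull of each tail of the orbit. So it lies in $W+\eps B_{E''}$. As $\eps$ is arbitrary, $M'x\in E$, and by linearity this holds for all $x\in E$. The vector $M'x$ is fixed, and by the Hahn--Banach theorem it belongs to the closed convex hull of the orbit. For the last assertion take $W=[0,u]$, which is weakly compact if the norm is order continuous.
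\end{proof}

The following duality theorem is the main result of this section. In the applications, $N(u)$ measures how much of a given orbit is not controlled by $u$.

\begin{theorem}\label{thm:duality}
Let $\cK$ be a set of positive operators on $E$ such that for each fixed functional $\phi>0$ there is $K\in\cK$ with $MK'\phi\ne0$. Let $N\colon E_+\to[0,\infty)$ be a convex function with the following properties:
\begin{enumerate}[\upshape (a)]
\item $\inf N=0$, and $N(0)\le N(u)+\norm u$ for all $u\in E_+$.
\item $N(T_tu)\le N(u)$ for all $t\in S$ and $u\in E_+$.
\item For all $K\in\cK$, $u\in E_+$ and $\eps>0$ there are $s\in S$ and $w\in E_+$ such that $\norm{w-(T_su-Ku)}\le\eps$ and $N(w)\le N(u)+\eps$.
\end{enumerate}
Then $N(0)=0$.
\end{theorem}
\begin{proof}
Assume that $\delta\coloneqq N(0)>0$, and consider the weak$^*$ compact set
\[
C\coloneqq\{\phi\in E'_+:\ \norm\phi\le1,\ \ap\phi u\ge\delta-N(u)\text{ for all }u\in E_+\}.
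\]
By (a), the concave function $\delta-N$ lies below the sublinear function $x\mapsto\norm{x^+}$ on $E_+$. The sandwich form of the Hahn--Banach theorem gives a linear functional with $\ap\phi x\le\norm{x^+}$ on $E$ and $\phi\ge\delta-N$ on $E_+$. So $C\neq\emptyset$. Since $\inf N=0$, we have $0\notin C$.

For $\phi\in C$, property (b) gives $\ap\phi{T_tu}\ge\delta-N(u)$ for all $t$, so $M\phi\in C$. The set $C_0$ of fixed functionals in $C$ is therefore non-empty. It is weak$^*$ compact, so each chain in it has a lower bound in $C_0$. By Zorn's lemma, $C_0$ has an element $\phi>0$ that is minimal for the order of $E'$.

Let $K\in\cK$ and $u\in E_+$. With $s$ and $w$ as in (c), and because $\phi$ is fixed,
\[
\ap{\phi-K'\phi}u+\eps\ge\ap\phi w\ge\max\{0,\ \delta-N(u)-\eps\}.
\]
Letting $\eps\to0$ shows that $0\le\phi-K'\phi\le\phi$ and that $\phi-K'\phi\in C$. Hence $\phi-MK'\phi\in C_0$, and minimality forces $MK'\phi=0$. This holds for every $K\in\cK$, which contradicts the hypothesis.
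\end{proof}

\section{Convergence to AM-Compact Operators}\label{sec:convergence}

We now state our two main results. If $\cT$ converges strongly, its limit is a positive projection onto the fixed space. By (F1) and (F2), this limit is AM-compact exactly when the fixed space is atomic with order continuous norm.

\begin{theorem}\label{thm:strong}
Let $S$ be a commutative semigroup with no finite quotient group, and let $\cT$ be a bounded positive representation of $S$ on a Banach lattice $E$. The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $\cT$ converges strongly to an AM-compact operator.
\item $\cT$ is mean ergodic and asymptotically order bounded, and each fixed functional $\phi>0$ is detected by a minorant.
\end{enumerate}
If $E$ has order continuous norm, mean ergodicity can be omitted from {\upshape(ii)}.
\end{theorem}

\begin{theorem}\label{thm:uniform}
For $S$, $E$ and $\cT$ as in Theorem~\ref{thm:strong}, the following are equivalent:
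\begin{enumerate}[\upshape (i)]
\item $\cT$ converges to an AM-compact operator, uniformly on each order interval.
\item $\cT$ is asymptotically order bounded, and each fixed functional $\phi>0$ is detected by a uniform minorant.
\end{enumerate}
\end{theorem}

Both proofs use the next proposition, which holds for every commutative $S$.

\begin{proposition}\label{prop:compact}
Assume condition {\upshape(ii)} of Theorem~\ref{thm:uniform}. Then for all $x\in E_+$ and $\eps>0$ there are $t\in S$ and a relatively compact set $Z$ with $T_t[0,x]\subseteq Z+\eps B$.
\end{proposition}
\begin{proof}
Fix $x$. For $u\in E_+$ let $N_t(u)$ be the infimum of all $\gamma>0$ such that
\[
T_t[0,x]\subseteq Z+[0,u]+\gamma B\quad\text{for some relatively compact }Z\subseteq E .
\]
Put $N(u)\coloneqq\limsup_tN_t(u)\le\norm x$. We must show that $N(0)=0$. In view of Lemma~\ref{lem:detect}, it suffices to check the conditions on $N$ in Theorem~\ref{thm:duality}, with $\cK$ the set of uniform minorants.

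Taking convex combinations of two such inclusions shows that $N_t$ is convex, and hence so is $N$. From $[0,u]\subseteq\norm uB$ we get $N(0)\le N(u)+\norm u$. The decomposition $T_tz=(T_tz)\wedge u+(T_tz-u)^+$ for $z\in[0,x]$ gives $N_t(u)\le\norm{(T_tx-u)^+}$, so $\inf N=0$. Applying $T_r$ to the inclusion gives $N_{r+t}(T_ru)\le N_t(u)$. Thus (a) and (b) hold.

For (c), let $K\in\cK$, $u\in E_+$ and $\eps>0$. Choose $s$ such that $R\coloneqq T_s-K$ satisfies $\norm{(Rz)^-}\le\eps/2$ for all $z\in[0,u]$. Put $w\coloneqq(Ru)^+$, so that $\norm{w-Ru}\le\eps$. For $z\in[0,u]$ we have $Rz=Ru-R(u-z)$, and hence $(Rz)^+\le w+(R(u-z))^-$. Therefore
\[
Rz=(Rz)^+\wedge w+\big((Rz)^+-w\big)^+-(Rz)^-\in[0,w]+\eps B .
\]
It follows that $T_s[0,u]\subseteq K[0,u]+[0,w]+\eps B$. Since $K[0,u]$ is relatively compact, $N_{s+t}(w)\le N_t(u)+\eps$ for all $t$. This proves (c).
\end{proof}

The second ingredient is a special case of Theorem~\ref{thm:strong}.

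\begin{lemma}\label{lem:L1}
Let $S$ have no finite quotient group, and let $H=L^1(\mu)$ for a probability measure $\mu$. Let $(T_t)_{t\in S}$ be a positive representation on $H$ that fixes $\one$ and preserves the integral. Suppose that, for each $h\in H$, the closed convex hull of the orbit of $h$ contains $(\int h)\one$. If there is a minorant $K\neq0$, then $T_th\to(\int h)\one$ for all $h\in H$.
\end{lemma}
\begin{proof}
Put $c\coloneqq\norm{K\one}>0$ and $d(h)\coloneqq\inf_t\norm{T_th}=\lim_t\norm{T_th}$. Given $f,g\ge0$ and $\eps>0$, choose $s$ such that $R=T_s-K$ satisfies $\norm{(Rf)^-},\norm{(Rg)^-}\le\eps$. Then $\norm{Rf}\le\int f-\int Kf+2\eps$, and likewise for $g$. Writing $T_s=K+R$ and letting $\eps\to0$, we obtain
\begin{equation}\label{eq:doeblin}
d(f-g)\le\norm{K(f-g)}+\int(f+g)-\int K(f+g).
\end{equation}

For each $\eps>0$, every orbit lies in a set of the form $n[-\one,\one]+\eps B$. So orbits are relatively weakly compact, and $K$ maps them to relatively compact sets. Let $\cS$ and $P$ be as in (F3). All operators in $\cS$ are positive, fix $\one$ and preserve the integral. Choose a net with $T_{t_\alpha}\to P$ in the weak operator topology.

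Let $h\in\ker P$ and $r\in S$. Then $KT_{r+t_\alpha}h\to0$ weakly, and hence in norm. Apply \eqref{eq:doeblin} to $f=T_{r+t_\alpha}h^+$ and $g=T_{r+t_\alpha}h^-$ and pass to the limit:
\[
d(h)\le\norm h-\int KT_rP\abs h .
\]
The closed convex hull of the vectors $T_rP\abs h$ contains $\norm h\one$, so $d(h)\le(1-c)\norm h$. Replacing $h$ by $T_th$ and taking the limit in $t$ gives $d(h)\le(1-c)d(h)$. Thus $T_th\to0$.

It remains to show that $G\coloneqq PH$ consists of the constants. For $h\in G$, the functions $\abs h\le P\abs h$ have the same integral. So $G$ is a closed sublattice containing $\one$, that is, the $L^1$-space of a sub-$\sigma$-algebra. On $G$, the semigroup $\cS$ is a group of positive contractions, and hence of lattice isometries. Thus $d(h)=\norm h$ for $h\in G$, and \eqref{eq:doeblin} yields $\norm{K\abs h}\le\norm{Kh}$.

If $G$ had no atom, it would contain a Rademacher sequence $(h_n)$. This sequence is weakly null and $\abs{h_n}=\one$, so AM-compactness would give $c\le\norm{Kh_n}\to0$. Hence $G$ has an atom $b$ of norm $1$, and $b\le\beta\one$ for some $\beta$. The images of $b$ under $\cS$ are atoms of norm $1$ below $\beta\one$. Distinct ones are disjoint, so there are only finitely many. The semigroup $S$ acts on them by permutations, and by our assumption on $S$ this action is trivial. So $b$ is fixed, which forces $b=\one$. Therefore $G=\R\one$.
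\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
(i) $\Rightarrow$ (ii): Mean ergodicity and asymptotic order boundedness are clear. The limit $P$ is a minorant. It detects every fixed functional $\phi>0$, because $\ap\phi{PT_tx}=\ap\phi x$.

(ii) $\Rightarrow$ (i): Let $Q$ be the mean ergodic projection and $F=QE$ the fixed space, which is a Banach lattice by (F1). We proceed in four steps.

\emph{Step 1: $F$ has compact order intervals.} For each minorant $K$, the operator $L_K\coloneqq QK|_F$ on $F$ is AM-compact, and $0\le L_Kv\le v$ for $v\in F_+$ by \eqref{eq:basic}. So $L_K$ is a uniform minorant of the trivial representation on $F$. If $0<\psi\in F'$, then $\psi\circ Q>0$ is a fixed functional on $E$. Lemma~\ref{lem:detect} and the identity $M=Q'$ now show that
\begin{equation}\label{eq:detectF}
\text{for each }0<\psi\in F'\text{ there is a minorant }K\text{ with }L_K'\psi\ne0.
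\end{equation}
Proposition~\ref{prop:compact}, applied to the trivial representation on $F$, proves the claim. Hence $F$ is atomic with order continuous norm, and $Q$ is AM-compact.

From now on we fix $x\in\ker Q$. We have to show that $T_tx\to0$. For $v\in F_+$ the net $\norm{(\abs{T_tx}-v)^+}$ is decreasing, so we may put
\[
N(v)\coloneqq\lim_t\norm{(\abs{T_tx}-v)^+}=\inf_t\norm{(\abs{T_tx}-v)^+}.
\]
The function $N$ is convex and $N(0)\le N(v)+\norm v$.

\emph{Step 2: $\inf N=0$.} Given $\eps>0$, choose $u\ge0$ with $\limsup_t\norm{(T_t\abs x-u)^+}<\eps$. Let $A=\sum_i\lambda_iT_{r_i}$ be a convex combination, and choose $r,r_i'\in S$ with $r_i+r_i'=r$ for all $i$. Then
\[
T_{r+t}\abs x-Au=\sum_i\lambda_iT_{r_i}\big(T_{r_i'+t}\abs x-u\big),
\]
so $\limsup_t\norm{(T_t\abs x-Au)^+}<\eps$. Since $Qu$ is a limit of vectors $Au$, we get $N(Qu)\le\eps$.

\emph{Step 3: $\lim_tQ\abs{T_tx}=0$.} Let $a$ be an atom of $F$ and put $\phi\coloneqq a^*\circ Q$. Every $v\in F_+$ can be written as $v=\lambda a+v'$ with $\lambda\ge0$, $v'\in F_+$ and $\ap\phi{v'}=0$. For each minorant $K$ we then have $\ap\phi{Kv'}=0$ by \eqref{eq:basic}. So \eqref{eq:detectF} provides a minorant $K$ with $\ap\phi{Ka}>0$.

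Let $H$ be the Hausdorff completion of the principal ideal $E_a$ of $E$ for the seminorm $\ap\phi{\abs{\,\cdot\,}}$. By Kakutani's theorem, $H=L^1(\mu)$ for a probability measure $\mu$, with $a$ corresponding to $\one$ and $\phi$ to the integral. The operators $T_t$ and, by \eqref{eq:basic}, $K$ leave $E_a$ invariant and induce positive contractions on $H$.

The image of $[-a,a]$ is dense in $[-\one,\one]$, and each order interval of $H$ lies within any given distance of a multiple of $[-\one,\one]$. So $K$ is AM-compact on $H$. It is non-zero on $H$, and by density it is a minorant there. Finally, $Qz=\ap\phi za$ for $z\in E_a$, because $a$ is an atom of $F$. By density, the hypothesis of Lemma~\ref{lem:L1} on convex hulls holds as well. That lemma gives
\[
\lim_t\ap\phi{\abs{T_tz}}=\abs{\ap\phi z}\qquad(z\in E_a).
\]

Let $\eps>0$. By Step 2 there are $t_0\in S$, $v=\lambda a+v'\in F_+$ and $e\ge0$ with $\norm e\le\eps$ and $\abs{T_{t_0}x}\le\lambda a+v'+e$. By the Riesz decomposition property, $T_{t_0}x=z+z'$ with $z\in E_a$ and $\ap\phi{\abs{z'}}\le\eps\norm\phi$. As $\ap\phi x=0$, we also have $\abs{\ap\phi z}\le\eps\norm\phi$. Hence $\limsup_t\ap\phi{\abs{T_tx}}\le2\eps\norm\phi$.

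We have shown that every coordinate of $Q\abs{T_tx}$ tends to $0$. This net is decreasing in $F_+$, so it converges in norm, and its limit must be $0$.

\emph{Step 4: $N(v-L_Kv)\le N(v)$ for all $v\in F_+$ and all minorants $K$.} Let $\eps>0$. The set $K[0,v]\subseteq E_+$ is totally bounded. Take a finite $\eps/2$-net in it, and let $\psi$ be the sum of positive norming functionals for the points of this net. Then
\[
\norm{Kz}\le\eps+\ap\psi{Kz}\qquad(z\in[0,v]).
\]
By Step 3 we can choose $t_0$ such that the vectors $z\coloneqq\abs{T_{t_0}x}\wedge v$ and $e\coloneqq(\abs{T_{t_0}x}-v)^+$ satisfy $\ap\psi{KQz}\le\eps$ and $\norm e\le N(v)+\eps$. The orbit of $z$ stays in $[0,v]$, so
\[
m\big(t\mapsto\norm{KT_tz}\big)\le\eps+\ap{MK'\psi}z=\eps+\ap\psi{KQz}\le2\eps .
\]

Choose a convex combination $A=\sum_i\lambda_iT_{r_i}$ with $\norm{AKv-QKv}\le\eps$, and choose $r,r_i'\in S$ with $r_i+r_i'=r$ for all $i$. By invariance of $m$, the function $t\mapsto\sum_i\lambda_i\norm{KT_{t+r_i'}z}$ has mean at most $2\eps$. So there is $t$ for which the vectors $z_i\coloneqq T_{t+r_i'}z\in[0,v]$ satisfy $\sum_i\lambda_i\norm{Kz_i}\le3\eps$.

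Now apply the definition of a minorant to the finitely many vectors $v-z_i$. Since $T_sv=v$, this gives $s\in S$ and $e_i\ge0$ with $\norm{e_i}\le\eps$ and
\[
T_sz_i\le v-Kv+Kz_i+e_i .
\]
Put $\tau\coloneqq s+t+r$, so that $T_{r_i}T_sz_i=T_\tau z$ for every $i$. Applying $T_{r_i}$ and averaging, we obtain
\[
\abs{T_{\tau+t_0}x}\le T_\tau z+T_\tau e\le v-AKv+\sum_i\lambda_iT_{r_i}(Kz_i+e_i)+T_\tau e .
\]
Hence $N(v-QKv)\le\eps+3\eps+\eps+\norm e\le N(v)+6\eps$, which proves the claim.

By \eqref{eq:detectF} and Steps 2 and 4, Theorem~\ref{thm:duality} applies to the trivial representation on $F$, the operators $L_K$ and the function $N$. It gives $N(0)=0$, that is, $T_tx\to0$. Thus $\cT$ converges strongly to $Q$.

The last assertion of the theorem follows from Lemma~\ref{lem:ergodic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
(i) $\Rightarrow$ (ii): Argue as before. The limit is now a uniform minorant.

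(ii) $\Rightarrow$ (i): Let $x\ge0$ and $\eps>0$. A tail of the orbit of $x$ lies in $[0,u]+\eps B$ for some $u\ge0$. By Proposition~\ref{prop:compact}, $T_r[0,u]\subseteq Z+\eps B$ for some $r$ and some relatively compact $Z$. So a later tail lies in $Z+2\eps B$. Lemma~\ref{lem:ergodic}, with $W$ the closed convex hull of $Z$, shows that $\cT$ is mean ergodic. By Theorem~\ref{thm:strong}, $\cT$ converges strongly to an AM-compact operator $P$.

Now let $u\ge0$ be arbitrary, and choose $r$ and $Z$ with $T_r[0,u]\subseteq Z+\eps B$. We have $T_{t+r}-P=(T_t-P)T_r$, and $T_t\to P$ uniformly on $Z$. Hence
\[
\limsup_t\sup_{z\in[0,u]}\norm{T_tz-Pz}\le2\eps .\qedhere
\]
\end{proof}

\begin{remark}
The assumption on $S$ cannot be weakened. Suppose that $h$ is a homomorphism from $S$ onto a finite group $G\neq\{0\}$, and let $T_t$ be the translation by $h(t)$ on $\R^G$. Condition (ii) of both theorems holds, with $K=T_s$ for any $s$. But $h$ maps every tail of $S$ onto $G$, so $\cT$ does not converge.
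\end{remark}

\section{Consequences for Dominated Operators}\label{sec:consequences}

In this section $S$ has no finite quotient group; the main example is $S=(0,\infty)$. We begin with the direct extension of the theorem quoted in the introduction.

\begin{corollary}\label{cor:subfixed}
Let $\cT$ be a bounded positive representation on a Banach lattice $E$ with a quasi-interior point $y$ such that $T_ty\le y$ for all $t$. Suppose that for each fixed functional $\phi>0$ there are $s\in S$ and an AM-compact operator $0\le K\le T_s$ with $K'\phi\ne0$.

Then $\cT$ converges strongly, and even uniformly on order intervals.
\end{corollary}
\begin{proof}
We noted in Section~\ref{sec:minorants} that $\cT$ is asymptotically order bounded. For $\phi$ and $K$ as in the statement,
\[
0\le\ap{K'\phi}{y-T_ty}\le\ap\phi{y-T_ty}=0 .
\]
So $\ap\phi{KT_ty}=\ap{K'\phi}y$ for all $t$, and this number is positive because $y$ is quasi-interior. Thus $K$ detects $\phi$, and Theorem~\ref{thm:uniform} applies.
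\end{proof}

\begin{remark}
Corollary~\ref{cor:subfixed} contains \cite[Thm~3.5]{GG}: take $K=T_s$.

It also contains \cite[Thm~3.9]{GG}. Suppose that the norm is order continuous, that $y$ is fixed, and that (a) and (b) from the introduction hold. Assume that a fixed functional $\phi>0$ satisfies $K'\phi=0$ for all AM-compact $0\le K\le T_s$ and all $s$. The closed invariant ideal $I=\{x:\ap\phi{\abs x}=0\}$ is a projection band. Write $y=y_1+y_2$ with $y_1\in I$ and $0<y_2\in I^\perp$. Then $T_ty_1\le y_1$, so $T_ty_2\ge y_2$, and $y_2$ is fixed by (a). For each $K$ as above, $Ky_2$ lies in $I\cap[0,y_2]=\{0\}$. This contradicts (b).
\end{remark}

If $\cT$ contains an AM-compact operator, only one condition remains.

\begin{corollary}\label{cor:contains}
Let $\cT$ be a bounded positive representation on a Banach lattice such that some $T_s$ is AM-compact. Then $\cT$ converges strongly if and only if it is asymptotically order bounded.
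\end{corollary}
\begin{proof}
The uniform minorant $T_s$ detects every fixed functional $\phi>0$, so Theorem~\ref{thm:uniform} gives sufficiency. Necessity is clear.
\end{proof}

For irreducible representations a single non-zero minorant is enough.

\begin{corollary}\label{cor:irreducible}
Let $\cT$ be a bounded, positive and irreducible representation on a Banach lattice $E$ with a non-zero fixed vector.
\begin{enumerate}[\upshape (a)]
\item If $0\le K\le T_s$ for some $s$ and some AM-compact $K\ne0$, then $\cT$ converges to a projection of rank one, uniformly on order intervals. Such a $K$ exists whenever $E$ has an atom.
\item If $E$ has order continuous norm, then $\cT$ converges strongly if and only if it has a non-zero minorant.
\end{enumerate}
\end{corollary}
\begin{proof}
By irreducibility, each fixed functional $\phi>0$ is strictly positive, and each fixed vector $y>0$ is quasi-interior. Let $x\ne0$ be fixed, so that $\abs x\le T_t\abs x$. Choose $\psi\ge0$ with $\ap\psi{\abs x}>0$. Then $M\psi>0$ is fixed and vanishes on $T_t\abs x-\abs x$. So $\abs x$ is fixed. The fixed space is therefore a sublattice without disjoint non-zero elements. Hence it equals $\R y$ for a quasi-interior point $y$, and $\cT$ is asymptotically order bounded.

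A minorant $K\ne0$ detects every fixed functional $\phi>0$, since $\ap\phi{KT_ty}=\ap\phi{Ky}>0$. Theorems~\ref{thm:uniform} and~\ref{thm:strong} now give convergence in (a) and (b). Conversely, a strong limit of $\cT$ has rank one and is thus a non-zero minorant. Finally, if $\Pi$ is the band projection onto the span of an atom, then $K=\Pi T_s\le T_s$ has rank one, because $Ky=\Pi y\ne0$.
\end{proof}

Part (a) applies, for example, on $C_0(L)$ for a locally compact space $L$. When a non-zero fixed vector exists, it strengthens the spectral statements \cite[Thm~6.2 and Cor.~6.4]{GG} to convergence.

\section{Counterexamples on Spaces of Continuous Functions}\label{sec:examples}

None of the three conditions in Theorem~\ref{thm:strong}(ii) can be omitted. The rotation semigroup on $L^1$ of the circle is mean ergodic and asymptotically order bounded, but does not converge. The semigroup of kernel operators in \cite[Thm~1.1]{MSV} is contractive and mean ergodic, and each of its members detects all fixed functionals $\phi>0$; it does not converge either. Our first example shows that mean ergodicity is needed. It also shows that minorants cannot replace uniform minorants in Theorem~\ref{thm:uniform}, even if only strong convergence is sought.

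\begin{example}
On $E=C([0,1]\cup\{2\})$ define a semigroup of positive contractions by $T_tf(2)=f(2)$ and
\[
T_tf(z)=e^{-tz}f(z)+(1-e^{-tz})\,\frac{f(0)+f(2)}2\qquad(z\in[0,1]).
\]
It fixes $\one$, so it is asymptotically order bounded. Put $Kf\coloneqq\frac12f(0)\one_{[0,1]}+f(2)\one_{\{2\}}$. For $f\ge0$, the function $Kf-T_tf$ vanishes at $2$, and on $[0,1]$ it is at most $e^{-tz}\big(\frac12f(0)-f(z)\big)^+$. The second factor is continuous and vanishes at $0$, so this bound tends to $0$ uniformly. Thus $K$ is a minorant. It detects every fixed functional $\phi>0$, since $KT_t\one\ge\frac12\one$. But $T_t\one_{\{2\}}$ converges pointwise to a discontinuous function, so $\cT$ does not converge strongly.
\end{example}

Next we show that the passage from fixed vectors to fixed functionals is essential: \cite[Thm~3.9]{GG} is false without order continuity.

\begin{example}\label{ex:primal}
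Let $E=C(\R\cup\{\infty\})$, where $\R\cup\{\infty\}$ is the one-point compactification. Put $w_t(z)\coloneqq\exp(\arctan z-\arctan(z+t))$, with $w_t(\infty)=1$, and
\[
T_tf(z)\coloneqq w_t(z)f(z+t)+(1-w_t(z))f(\infty).
\]
This is a $C_0$-semigroup of positive contractions that fixes $\one$.

Suppose that $T_tf\ge f$ for all $t$. Then $e^{-\arctan z}(f(z)-f(\infty))$ is increasing in $z$ and vanishes at $\pm\infty$, so $f$ is constant. Hence (a) from the introduction holds, and the fixed vectors are the constants. Condition (b) holds with $Kf=f(\infty)(1-w_1)\le T_1f$ for $f\ge0$. However, if $g\neq0$ and $g(\infty)=0$, then $T_tg\to0$ pointwise while $\norm{T_tg}\ge e^{-\pi}\norm g$. So $\cT$ does not converge strongly. Note that $K'$ annihilates the fixed functional $\delta_\infty$.
\end{example}

The last example is a version of Kingman's model for selection and mutation \cite{Ki}. It shows that detection cannot be weakened to $K'\phi\ne0$ in our main theorems. It also shows that the inequality $T_ty\le y$ in Corollary~\ref{cor:subfixed} cannot be weakened to boundedness of $\cT$ on $E_y$, and that the fixed vector in Corollary~\ref{cor:irreducible}(a) is needed even when all orbits are order bounded.

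\begin{example}
On $E=C[0,1]$ let $T_t=e^{tA}$, where $Af(z)=-4\sqrt z\,f(z)+\int_0^1f$. The semigroup is positive, and
\[
T_tf(z)=e^{-4t\sqrt z}f(z)+\int_0^te^{-4(t-r)\sqrt z}\Big(\int_0^1T_rf\Big)\,dr .
\]
The functional $\ap\phi f\coloneqq f(0)+\int_0^1\frac{f(z)}{2\sqrt z}\,dz$ satisfies $A'\phi=0$. By the formula above, $T_t\one$ attains its maximum at $0$. Hence $\norm{T_t}=T_t\one(0)\le\ap\phi{T_t\one}=2$.

The same formula gives $T_1f\ge Kf\coloneqq e^{-4}(\int_0^1f)\one$ for $f\ge0$. So $\cT$ is irreducible, and $K'\psi\ne0$ for all $\psi>0$. If $Af=0$, evaluation at $0$ gives $\int_0^1f=0$, and then $f=0$. Thus the only possible limit of $T_t\one$ is $0$, which is excluded by $\ap\phi{T_t\one}=2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AG} W.~Arendt and J.~Gl\"uck, \emph{Positive irreducible semigroups and their long-time behaviour}, Philos. Trans. Roy. Soc. A 378 (2020); arXiv:2005.08059.

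\bibitem{Day} M.~M. Day, \emph{Amenable semigroups}, Illinois J. Math. 1 (1957), 509--544.

\bibitem{EFHN} T.~Eisner, B.~Farkas, M.~Haase and R.~Nagel, \emph{Operator Theoretic Aspects of Ergodic Theory}, Springer, 2015.

\bibitem{Em} E.~Yu. Emel'yanov, \emph{Non-spectral Asymptotic Analysis of One-Parameter Operator Semigroups}, Birkh\"auser, 2007.

\bibitem{Ge} M.~Gerlach, \emph{On the peripheral point spectrum and the asymptotic behavior of irreducible semigroups of Harris operators}, Positivity 17 (2013); arXiv:1201.3531.

\bibitem{GG2} M.~Gerlach and J.~Gl\"uck, \emph{Lower bounds and the asymptotic behaviour of positive operator semigroups}, Ergodic Theory Dynam. Systems 38 (2018), 3012--3041.

\bibitem{GG} M.~Gerlach and J.~Gl\"uck, \emph{Convergence of positive operator semigroups}, Trans. Amer. Math. Soc. 372 (2019), 6603--6627; arXiv:1705.01587. (The numbering differs between versions. We use the one in which the main results are Theorems 3.5 and 3.9.)

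\bibitem{GGK} M.~Gerlach, J.~Gl\"uck and M.~Kunze, \emph{Stability of transition semigroups and applications to parabolic equations}, Trans. Amer. Math. Soc. 376 (2023), 153--180.

\bibitem{GH} J.~Gl\"uck and M.~Haase, \emph{Asymptotics of operator semigroups via the semigroup at infinity}, in: Positivity and Noncommutative Analysis, Birkh\"auser, 2019; arXiv:1811.07955.

\bibitem{GW} J.~Gl\"uck and M.~P.~H. Wolff, \emph{Long-term analysis of positive operator semigroups via asymptotic domination}, Positivity 23 (2019); arXiv:1802.05364.

\bibitem{Gr} G.~Greiner, \emph{Spektrum und Asymptotik stark stetiger Halbgruppen positiver Operatoren}, Sitzungsber. Heidelb. Akad. Wiss. Math.-Natur. Kl. (1982), 55--80.

\bibitem{Ki} J.~F.~C. Kingman, \emph{A simple model for the balance between selection and mutation}, J. Appl. Probab. 15 (1978), 1--12.

\bibitem{LY} A.~Lasota and J.~A. Yorke, \emph{Exact dynamical systems and the Frobenius--Perron operator}, Trans. Amer. Math. Soc. 273 (1982), 375--384.

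\bibitem{MN} P.~Meyer-Nieberg, \emph{Banach Lattices}, Springer, 1991.

\bibitem{MSV} Z.~Misajleski, R.~\v{S}krekovski and D.~Velinov, \emph{Mean ergodic semigroups of positive kernel operators need not converge}, arXiv:2612.01420.

\bibitem{PR} K.~Pich\'or and R.~Rudnicki, \emph{Continuous Markov semigroups and stability of transport equations}, J. Math. Anal. Appl. 249 (2000), 668--685.

\bibitem{Sch} H.~H. Schaefer, \emph{Banach Lattices and Positive Operators}, Springer, 1974.

\bibitem{Wn} W.~Wnuk, \emph{Banach Lattices with Order Continuous Norms}, Polish Scientific Publishers PWN, 1999.

\end{thebibliography}

\end{document}
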